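\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\she{{\cal E}}
\def\shf{{\cal F}}
\def\shg{{\cal G}}
\def\eps{\varepsilon}

\title{The forward Feynman-Kac equation for semilinear nonconservative PDEs:
well-posedness by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Cavil, Oudjane and Russo proved that a nonlinear forward Feynman-Kac equation has a unique
solution, which is the unique mild solution of a semilinear parabolic PDE. We give a short proof:
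the right-hand side of their equation is a contraction of the whole space
$L^1([0,T],W^{1,1}(\R^d))$. The same computation gives the convergence of their weighted particle
system, with a stochastic error that is algebraic, instead of exponential, in the bandwidth.
\end{abstract}

\medskip\noindent{\bf Key words and phrases:} Semilinear parabolic equations; McKean Feynman-Kac
equations; Mild solutions; Weighted particle systems.

\medskip\noindent{\bf 2020 AMS-classification:} 60H30; 60J60; 35K58; 65C35.

\section{Introduction}

We consider on $[0,T]\times\R^d$ the semilinear PDE
\begin{equation}\label{eq:PDE}
\left\{\begin{array}{l}
\partial_t u=L_t^*u+u\,\Lambda(t,x,u,\nabla u),\\
u(0,\cdot)={\bf u_0},
\end{array}\right.
\qquad
L_t^*u=\frac12\sum_{i,j=1}^d\partial^2_{ij}\big((\Phi\Phi^t)_{ij}u\big)-{\rm div}(gu),
\end{equation}
where ${\bf u_0}$ is a probability measure, $\Phi(t,x)$ is a $d\times m$ matrix,
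$g(t,x)\in\R^d$ and $\Lambda$ is real-valued. Given an $m$-dimensional Brownian motion $W$ and
an independent variable $Y_0\sim{\bf u_0}$, let
\begin{equation}\label{eq:SDE}
Y_t=Y_0+\int_0^t\Phi(s,Y_s)\,dW_s+\int_0^tg(s,Y_s)\,ds .
\end{equation}
Le Cavil, Oudjane and Russo \cite{LOR3} attach to \eqref{eq:PDE} the
{\bf Feynman-Kac equation}
\begin{equation}\label{eq:FK}
\int_{\R^d}\varphi(x)u(t,x)\,dx=\E\Big[\varphi(Y_t)\exp\Big(\int_0^t
\Lambda\big(s,Y_s,u(s,Y_s),\nabla u(s,Y_s)\big)ds\Big)\Big],\qquad\varphi\in C_b(\R^d).
\end{equation}
Their main result (Theorems 3.5 and 3.6 and Corollary 3.8 there) has two parts. In
$L^1([0,T],W^{1,1}(\R^d))$, the solutions of \eqref{eq:FK} are exactly the mild solutions of
\eqref{eq:PDE}. If the diffusion is smooth and non-degenerate, $\Lambda$ is bounded and
Lipschitz, and ${\bf u_0}$ has a bounded density in $W^{1,1}$, then there is exactly one bounded
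solution in that space. Our purpose is to give a simpler proof of this result.

For $\Lambda=0$ and coefficients depending on $u$, forward representations go back to McKean
\cite{McKean}; see \cite{Sznitman}, and \cite{Oel,JM} for pointwise dependence. Weights depending
on a mollification of $u$ were treated in \cite{LOR1}, and in a path-dependent setting in
\cite{MTU1,MTU2}. There the Feynman-Kac equation is solved directly, by a contraction whose
constant involves the supremum of the mollifier. For the pointwise equation \eqref{eq:FK}, the
proof in \cite{LOR3} solves the PDE first. Since $u\Lambda(t,x,u,\nabla u)$ is Lipschitz only
where $u$ is bounded, it works on short time intervals, in the intersection of a $W^{1,1}$ ball
and an $L^\infty$ ball. It shows that this set is invariant and that a high iterate of the Duhamel
map contracts it. It then glues the local solutions and proves uniqueness separately. The same
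scheme is adapted to nonlinear drifts in \cite{LieberOR}, and the survey \cite{IOR} refers to
\cite{LOR3} for the proof. We know of no shorter one in the literature.

We iterate \eqref{eq:FK} itself. The troublesome factor $u$ in front of $\Lambda$ is then replaced
by the exponential weight and the density of $Y_t$, and both are bounded whatever function is
inserted in $\Lambda$. The right-hand side of \eqref{eq:FK} is therefore globally Lipschitz
(Lemma \ref{lem:main}). One application of Banach's theorem gives existence and uniqueness on
$[0,T]$ (Theorem \ref{thm:main}), with no invariant set, truncation, small time step or gluing.
Boundedness of the solution is read off the formula and is not needed for uniqueness. The only
non-elementary input is the classical Gaussian bound on the transition density of the linear
diffusion \eqref{eq:SDE} and on its gradient, which \cite{LOR3} also takes from the literature.

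The ingredients are known. Exponentially weighted norms are due to Bielecki \cite{Bielecki}, and
are applied to the mollified Feynman-Kac equation in \cite{LOR1}. Our proof of the equivalence
(Theorem \ref{thm:equiv}) is that of \cite{LOR3}, condensed. Formula \eqref{eq:Gamma} and the use
of the bounded density of $Y_t$ appear in Lemma 4.6 and in the proof of Theorem 4.5 of
\cite{LOR3}, where they compare two solutions already constructed. Our observation is that they
construct the solution.

The proof of the main result ends with Section \ref{S3}. Sections \ref{S4} and \ref{S5} apply the
same computation to the approximation results of \cite{LOR3}. For $N$ particles and bandwidth
$\eps$, Theorem \ref{thm:part} bounds the stochastic error by $C(N\eps^{d+2})^{-1/2}$, where
\cite{LOR3,LOR4} have $C(N\eps^{d+4})^{-1/2}\exp(C\eps^{-d-1})$. It assumes a moment of
${\bf u_0}$ that is used implicitly in \cite{LOR3}; see Remark \ref{rem:moment}. The proof combines
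the usual comparison with independent copies \cite{Sznitman} with the smoothing effect of the
transition kernel, in the spirit of the semigroup method of \cite{FLO}.

\section{Preliminaries}

\subsection{Notations}

We write $v_t=v(t,\cdot)$, and $\langle\mu,\varphi\rangle$ for the integral of $\varphi$ against a
measure or a density $\mu$. Vectors carry the Euclidean norm. We put $Df=(f,\nabla f)$ and equip
$W^{1,1}(\R^d)$ with the norm $\|f\|_{1,1}=\|Df\|_1$. The letter $C$ stands for constants that
depend only on the data, and never on $s$, $t$, $\eps$ or $N$.

A Borel function $v$ on $[0,T]\times\R^d$ is called {\bf admissible} if
$v_t\in W^{1,1}_{\rm loc}(\R^d)$ for $t>0$. It is always given together with a Borel version of
$\nabla v$, and we set $\Lambda^v_t(x)=\Lambda(t,x,Dv_t(x))$. Elements of the Banach space
\[
\she=L^1([0,T],W^{1,1}(\R^d))
\]
are represented by admissible functions.

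For a Borel function $f\ge0$ on $[0,T]$, let
\[
Jf(t)=\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds .
\]
Since $\int_0^\infty e^{-\beta r}r^{-1/2}dr=\sqrt{\pi/\beta}$, Tonelli's theorem gives, for
$\beta>0$ and $t\le T$,
\begin{equation}\label{eq:J}
\int_0^te^{-\beta s}Jf(s)\,ds\le\sqrt{\pi/\beta}\int_0^te^{-\beta s}f(s)\,ds .
\end{equation}

\begin{lem}\label{lem:weights}
Let $a,b:[0,T]\to[-M,M]$ be Borel. Put $A_t=\exp\int_0^ta$, $B_t=\exp\int_0^tb$, $\dot A=aA$ and
$\dot B=bB$. Then $J|\dot A-\dot B|\le c_M\,J|a-b|$, where $c_M=e^{MT}(1+2MT)$.
\end{lem}

\begin{proof}
For $s\le t$ we have $|\dot A_s-\dot B_s|\le e^{MT}\big(|a_s-b_s|+M\int_0^t|a-b|\big)$. Integrate
against $(t-s)^{-1/2}ds$ and use $\int_0^t|a-b|\le\sqrt t\,J|a-b|(t)$.
\end{proof}

\subsection{Mild solutions}

\begin{ass}\label{ass:1}
The functions $\Phi$ and $g$ are Borel, and Lipschitz in $x$ uniformly in $t$. The functions
$\Phi(\cdot,0)$ and $g(\cdot,0)$ are bounded. The function $\Lambda$ is Borel and
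$|\Lambda|\le M$.
\end{ass}

Equation \eqref{eq:SDE} then has a unique strong solution $Y$, which is a Markov process. We denote
its transition operators by $P_{s,t}$.

\begin{defi}
A function $u\in\she$ is a {\bf mild solution} of \eqref{eq:PDE} if, for all $t\in\,]0,T]$ and
$\varphi\in C_0^\infty(\R^d)$,
\begin{equation}\label{eq:mild}
\langle u_t,\varphi\rangle=\langle{\bf u_0},P_{0,t}\varphi\rangle
+\int_0^t\langle u_s,\Lambda^u_s\,P_{s,t}\varphi\rangle\,ds .
\end{equation}
\end{defi}

Equation \eqref{eq:FK} is likewise required for all $t\in\,]0,T]$. At $t=0$ both equations are read
as the initial condition. Two solutions are identified if, for every $t$, they agree almost
everywhere in $x$.

\section{Feynman-Kac type representation}\label{S3}

For an admissible $v$, define a weight and a family of finite measures by
\[
V^v_t=\exp\int_0^t\Lambda^v_s(Y_s)\,ds,\qquad
\dot V^v_t=\Lambda^v_t(Y_t)V^v_t,\qquad
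\langle\mu^v_t,\varphi\rangle=\E[\varphi(Y_t)V^v_t].
\]
Equation \eqref{eq:FK} says that $u_t\,dx=\mu^u_t$. From $V^v_t=1+\int_0^t\dot V^v_s\,ds$ and the
Markov property at time $s$, we get for bounded Borel $\varphi$
\begin{equation}\label{eq:duhamel}
\langle\mu^v_t,\varphi\rangle=\langle{\bf u_0},P_{0,t}\varphi\rangle
+\int_0^t\E\big[\dot V^v_s\,P_{s,t}\varphi(Y_s)\big]\,ds .
\end{equation}

\begin{thm}\label{thm:equiv}
Under Assumption \ref{ass:1}, the mild solutions of \eqref{eq:PDE} are exactly the solutions of
\eqref{eq:FK} that lie in $\she$.
\end{thm}

\begin{proof}
Let $u\in\she$. For $v=u$, the last expectation in \eqref{eq:duhamel} equals
$\langle\mu^u_s,\Lambda^u_sP_{s,t}\varphi\rangle$. Hence \eqref{eq:FK} implies \eqref{eq:mild}.
Conversely, assume \eqref{eq:mild} and let $n(t)$ be the total variation norm of
$u_t\,dx-\mu^u_t$, an integrable function of $t$. Subtract \eqref{eq:duhamel} from
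\eqref{eq:mild} and take the supremum over $|\varphi|\le1$. This gives
$n(t)\le M\int_0^tn(s)\,ds$, so $n=0$ by Gronwall's lemma.
\end{proof}

For existence and uniqueness we strengthen the hypotheses.

\begin{ass}\label{ass:2}
Assumption \ref{ass:1} holds, together with the following.
\begin{enumerate}
\item $\Phi$ and $g$ are bounded, $\Phi$ is $C^2$ in $x$ with bounded first and second
derivatives, and $\Phi\Phi^t\ge cI$ for some $c>0$.
\item There is $L_\Lambda>0$ such that
$|\Lambda(t,x,z)-\Lambda(t,x,z')|\le L_\Lambda|z-z'|$ for all $t$, $x$ and
$z,z'\in\R\times\R^d$.
\item ${\bf u_0}$ has a bounded density $u_0\in W^{1,1}(\R^d)$.
\end{enumerate}
\end{ass}

This is implied by Assumption 2 of \cite{LOR3}, where $\Phi$ and $g$ are also H\"older continuous
in time and have three bounded space derivatives. By item 1 and the Gaussian estimates recalled in
Section \ref{S62}, $Y$ has a transition density $p(s,y,t,x)$, and for some $C_p\ge1$
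\begin{equation}\label{eq:kernel}
\int_{\R^d}p(s,y,t,x)\,dy\le C_p,\qquad
\|p(s,y,t,\cdot)\|_{1,1}\le\frac{C_p}{\sqrt{t-s}},\qquad0\le s<t\le T .
\end{equation}
By the first bound, the density $\rho_t$ of $Y_t$ satisfies
\begin{equation}\label{eq:rho}
\rho_t\le R:=C_p\|u_0\|_\infty,\qquad t\in[0,T].
\end{equation}

\begin{thm}\label{thm:main}
Under Assumption \ref{ass:2}, equation \eqref{eq:FK} has exactly one admissible solution $u$. It
belongs to $\she\cap L^\infty([0,T]\times\R^d)$, and it is the only mild solution of
\eqref{eq:PDE} in $\she$.
\end{thm}

The proof rests on one estimate for the map that sends $v$ to the density of $\mu^v$.

\begin{lem}\label{lem:main}
Let Assumption \ref{ass:2} hold. For every admissible $v$ there is $\Gamma v\in\she$ such that, for
all $t\in\,]0,T]$, we have $\mu^v_t=(\Gamma v)_t\,dx$ and
\begin{equation}\label{eq:bounds}
0\le(\Gamma v)_t\le e^{MT}R\ \text{ a.e.},\qquad\|(\Gamma v)_t\|_{1,1}\le C/\sqrt t .
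\end{equation}
Moreover, with $C_0=C_pc_ML_\Lambda R$, we have for all $v,w\in\she$ and $t\in\,]0,T]$
\begin{equation}\label{eq:lip}
\|(\Gamma v)_t-(\Gamma w)_t\|_{1,1}\le C_0\int_0^t\frac{\|v_s-w_s\|_{1,1}}{\sqrt{t-s}}\,ds .
\end{equation}
\end{lem}

\begin{proof}
Put $(\Gamma v)_0=u_0$ and, for $t>0$,
\begin{equation}\label{eq:Gamma}
(\Gamma v)_t=\E\big[p(0,Y_0,t,\cdot)\big]+\int_0^t\E\big[\dot V^v_s\,p(s,Y_s,t,\cdot)\big]\,ds .
\end{equation}
By \eqref{eq:kernel} and $|\dot V^v|\le Me^{MT}$, these integrals converge absolutely in
$W^{1,1}(\R^d)$, and the norm of their sum is at most $C_p(t^{-1/2}+2Me^{MT}\sqrt t)$. The formula,
read pointwise with $p$ and with $\nabla_xp$, provides Borel versions of $\Gamma v$ and of its
gradient. Thus $\Gamma v\in\she$. By \eqref{eq:duhamel}, $(\Gamma v)_t$ is the density of
$\mu^v_t$. Since $0\le V^v_t\le e^{MT}$, it lies between $0$ and $e^{MT}\rho_t$. This proves
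\eqref{eq:bounds}.

The first term of \eqref{eq:Gamma} does not depend on $v$. Using in turn \eqref{eq:kernel},
Lemma \ref{lem:weights} with the Lipschitz property of $\Lambda$, and \eqref{eq:rho}, we obtain
\begin{align*}
\|(\Gamma v)_t-(\Gamma w)_t\|_{1,1}
&\le C_p\,\E\int_0^t\frac{|\dot V^v_s-\dot V^w_s|}{\sqrt{t-s}}\,ds\\
&\le C_pc_ML_\Lambda\int_0^t\frac{\E|Dv_s(Y_s)-Dw_s(Y_s)|}{\sqrt{t-s}}\,ds
\le C_0\int_0^t\frac{\|v_s-w_s\|_{1,1}}{\sqrt{t-s}}\,ds .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give $\she$ the equivalent norm $\int_0^Te^{-\beta t}\|v_t\|_{1,1}\,dt$, with $\beta=4\pi C_0^2$.
By \eqref{eq:lip} and \eqref{eq:J}, the map $\Gamma:\she\to\she$ is Lipschitz with constant $1/2$.
It therefore has a unique fixed point $v$. Choose its representative $u=\Gamma v$. Then
\eqref{eq:lip} gives $(\Gamma u)_t=(\Gamma v)_t=u_t$ for every $t$, which is \eqref{eq:FK}. By
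\eqref{eq:bounds}, $u$ is bounded.

Any admissible solution $w$ of \eqref{eq:FK} satisfies $w=\Gamma w$, so it lies in $\she$ and
represents the same fixed point. By \eqref{eq:lip} again, $w_t=u_t$ for every $t$. The assertion on
mild solutions follows from Theorem \ref{thm:equiv}.
\end{proof}

\section{The regularized Feynman-Kac equation}\label{S4}

From now on Assumption \ref{ass:2} holds and $u$ is the solution given by Theorem \ref{thm:main}.
Let $K\in W^{1,1}(\R^d)\cap W^{1,\infty}(\R^d)$ be a probability density. Fix a bounded Borel
version of $DK$, and let $K_\eps=\eps^{-d}K(\cdot/\eps)$. The bias will be measured by
\[
b_\eps(t)=\|K_\eps*u_t-u_t\|_{1,1},\qquad\delta_\eps=b_\eps+Jb_\eps .
\]
Since $u_t\in W^{1,1}$, we have $b_\eps(t)\to0$ as $\eps\to0$. By \eqref{eq:bounds},
$b_\eps(s)\le C/\sqrt s$. Dominated convergence then gives
\begin{equation}\label{eq:bias}
\lim_{\eps\to0}\delta_\eps(t)=0,\qquad t\in[0,T].
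\end{equation}
The regularized equation of \cite{LOR3} asks for a Borel family of finite measures
$\gamma^\eps_t$ such that
\begin{equation}\label{eq:reg}
\gamma^\eps_t=\mu_t^{u^\eps},\qquad\text{where }u^\eps_t=K_\eps*\gamma^\eps_t .
\end{equation}

\begin{prop}
Equation \eqref{eq:reg} has a unique solution, and
$\|u^\eps_t-u_t\|_{1,1}\le C\delta_\eps(t)$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
The equation means that $\gamma^\eps_t=(\Gamma u^\eps)_t\,dx$ and $u^\eps=K_\eps*\Gamma u^\eps$.
Convolution with $K_\eps$ does not increase $\|\cdot\|_{1,1}$, so $v\mapsto K_\eps*\Gamma v$ also
satisfies \eqref{eq:lip}, and the proof of Theorem \ref{thm:main} applies to it. Next,
$u^\eps-u=K_\eps*(\Gamma u^\eps-\Gamma u)+(K_\eps*u-u)$. Hence $f(t)=\|u^\eps_t-u_t\|_{1,1}$
satisfies $f\le b_\eps+C_0Jf$, and Lemma \ref{lem:gronwall} concludes.
\end{proof}

\section{The particle system}\label{S5}

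Let $\xi^1,\dots,\xi^N$ be independent copies of $Y$, and let $(\shf_t)$ be the filtration they
generate. Write $H=DK_\eps$ and, for $\zeta\in\R^N$,
\[
S_t[\zeta](x)=\frac1N\sum_{j=1}^N\zeta^jH(x-\xi^j_t).
\]
The particle approximation of \cite{LOR3} is
\begin{equation}\label{eq:part}
u^{\eps,N}_t=\frac1N\sum_{j=1}^NV^j_t\,K_\eps(\cdot-\xi^j_t),\qquad
V^j_t=\exp\int_0^t\Lambda\big(s,\xi^j_s,Du^{\eps,N}_s(\xi^j_s)\big)\,ds,
\end{equation}
with $Du^{\eps,N}_t=S_t[V_t]$. Equivalently, the weights solve the ordinary differential system
\[
\dot V^j_t=V^j_t\,\Lambda\big(t,\xi^j_t,S_t[V_t](\xi^j_t)\big),\qquad V^j_0=1 .
\]
Its right-hand side is measurable in $t$. In $V$ it is locally Lipschitz and of linear growth,
uniformly in $t$. So there is a unique solution, and $V$ and $\dot V$ are adapted.

\begin{thm}\label{thm:part}
Let Assumption \ref{ass:2} hold, and suppose that
\begin{equation}\label{eq:moment}
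\int_{\R^d}|x|^{d+1}\big(|DK(x)|+u_0(x)\big)\,dx<\infty .
\end{equation}
Let $\eps\in\,]0,1]$.
\begin{enumerate}
\item If $N\eps^{d+2}\ge1$, then for all $t\in[0,T]$
\[
\E\|u^{\eps,N}_t-u_t\|_{1,1}\le C\Big(\delta_\eps(t)+\frac1{\sqrt{N\eps^{d+2}}}\Big).
\]
By \eqref{eq:bias}, the error tends to $0$ when $\eps\to0$ and $N\eps^{d+2}\to\infty$.
\item If $\Lambda$ does not depend on $\nabla u$ and $N\eps^d\ge1$, then for all $t\in\,]0,T]$
\[
\E\|u^{\eps,N}_t-u_t\|_1\le C\Big(\frac{\eps}{\sqrt t}+\frac1{\sqrt{N\eps^d}}\Big).
\]
\end{enumerate}
\end{thm}

The weights depend on the error at the positions of the particles. We therefore measure a random
field $F$ on $\R^d$ by the seminorm
\[
[F]_t=\E\|F\|_1+\frac1N\sum_{i=1}^N\E|F(\xi^i_t)| .
\]
We work under the hypotheses of item 1, and put $\eta=(N\eps^{d+2})^{-1/2}\le1$ and
$\psi(x)=(1+|x|)^{d+1}$. From $|H(x)|\le\eps^{-d-1}|DK(x/\eps)|$ and \eqref{eq:moment} we get
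\begin{equation}\label{eq:H}
\frac1N\sup|H|\le C\eta,\qquad\frac1N\int_{\R^d}\psi|H|^2\,dx\le C\eta^2 .
\end{equation}
We need two lemmas. The first is a variance computation.

\begin{lem}\label{lem:var}
Let $\zeta^1,\dots,\zeta^N$ be random variables bounded by $1$. Suppose that the pairs
$(\zeta^j,\xi^j_t)$ are conditionally independent given a $\sigma$-field $\shg$. Let
$\widehat S(x)=\E[S_t[\zeta](x)\,|\,\shg]$, computed from regular conditional laws of the pairs.
Then $\big[S_t[\zeta]-\widehat S\,\big]_t\le C\eta$.
\end{lem}

\begin{proof}
Write $S_t[\zeta]-\widehat S=\frac1N\sum_jX_j$, where $X_j(x)$ is $\zeta^jH(x-\xi^j_t)$ minus its
conditional mean. For fixed $x$ the $X_j(x)$ are orthogonal in $L^2$, and
$\E|X_j(x)|^2\le(|H|^2*\rho_t)(x)$. We apply the Cauchy-Schwarz inequality with weight $\psi$, which
plays the role of Carlson's inequality in \cite{HK,LOR3}. As $\psi(x+y)\le\psi(x)\psi(y)$,
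\[
\E\|S_t[\zeta]-\widehat S\|_1\le\int_{\R^d}\Big(\frac{|H|^2*\rho_t}N\Big)^{1/2}dx
\le\Big(\int_{\R^d}\frac{dx}{\psi}\Big)^{1/2}
\Big(\frac{\E\psi(Y_t)}N\int_{\R^d}\psi|H|^2dx\Big)^{1/2}\le C\eta .
\]
Here $\E\psi(Y_t)\le C$ by \eqref{eq:moment}, since $\Phi$ and $g$ are bounded.

Now fix $i$. Given $\shg$ and $\xi^i_t$, the pairs with $j\ne i$ remain independent and keep their
conditional laws. So the variables $X_j(\xi^i_t)$, $j\ne i$, are orthogonal, and
\[
\E|X_j(\xi^i_t)|^2\le\E|H(\xi^i_t-\xi^j_t)|^2\le R\|H\|_2^2 .
\]
Also $|X_i|\le2\sup|H|$. By \eqref{eq:H}, $\E|\frac1N\sum_jX_j(\xi^i_t)|\le C\eta$.
\end{proof}

The second lemma is the particle form of the smoothing bound in \eqref{eq:kernel}.

\begin{lem}\label{lem:smooth}
Let $s<t$, and let $\zeta^1,\dots,\zeta^N$ be $\shf_s$-measurable and bounded by $1$. Then
\[
\big[S_t[\zeta]\big]_t\le C\eta+\frac C{\sqrt{t-s}}\,\frac1N\sum_{j=1}^N\E|\zeta^j| .
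\]
\end{lem}

\begin{proof}
Given $\shf_s$, the $\xi^j_t$ are independent with densities $p(s,\xi^j_s,t,\cdot)$. By
Lemma \ref{lem:var} with $\shg=\shf_s$, it suffices to bound $[\widehat S]_t$, where
\[
\widehat S=\frac1N\sum_{j=1}^N\zeta^jh_j,\qquad
h_j=H*p(s,\xi^j_s,t,\cdot)=K_\eps*Dp(s,\xi^j_s,t,\cdot).
\]
The first expression for $h_j$ gives $|h_j|\le\sup|H|$ and $\|h_j\|_2\le\|H\|_2$. The second gives
$\|h_j\|_1\le C_p(t-s)^{-1/2}$. Put $Q_j=\frac1N\sum_{i\ne j}|h_j(\xi^i_t)|$. Exchanging the sums
over $i$ and $j$,
\[
[\widehat S]_t\le\frac1N\sum_{j=1}^N\E\Big[|\zeta^j|\Big(\frac{C_p}{\sqrt{t-s}}+Q_j\Big)\Big]
+\frac{\sup|H|}N .
\]
Given $\xi^j_s$ alone, the $\xi^i_t$, $i\ne j$, are independent with density $\rho_t\le R$. Hence
$q_j=\E[Q_j\,|\,\xi^j_s]$ satisfies $q_j\le RC_p(t-s)^{-1/2}$ and
$\E|Q_j-q_j|^2\le R\|H\|_2^2/N\le C\eta^2$. The pointwise inequality
$|\zeta^j|Q_j\le|\zeta^j|q_j+|Q_j-q_j|$ and \eqref{eq:H} finish the proof.
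\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Let $U^j_t=\exp\int_0^t\Lambda^u_s(\xi^j_s)\,ds$ be the weights computed from the exact solution,
and let $f(t)=[Du^{\eps,N}_t-Du_t]_t$. For fixed $\eps$, the function $f$ is integrable by
\eqref{eq:rho} and \eqref{eq:bounds}. Since $V_0=U_0$,
\[
Du^{\eps,N}_t-Du_t=\big(H*u_t-Du_t\big)+\big(S_t[U_t]-H*u_t\big)
+\int_0^tS_t[\dot V_s-\dot U_s]\,ds .
\]
We bound the seminorm of each term. The weights and their derivatives are bounded by constants, so
the two lemmas apply to them after scaling.

The first term is deterministic and contributes at most $(1+R)b_\eps(t)$. In the second, the pairs
$(U^j_t,\xi^j_t)$ are independent, and $\E\,S_t[U_t](x)=(H*u_t)(x)$ by \eqref{eq:FK}. By
Lemma \ref{lem:var} with trivial $\shg$, it contributes at most $C\eta$. By Lemma \ref{lem:smooth}
and then Lemma \ref{lem:weights}, the third contributes at most
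\[
C\eta+\frac CN\sum_{j=1}^N\E\int_0^t\frac{|\dot V^j_s-\dot U^j_s|}{\sqrt{t-s}}\,ds
\le C\eta+\frac CN\sum_{j=1}^N\int_0^t
\frac{\E|(Du^{\eps,N}_s-Du_s)(\xi^j_s)|}{\sqrt{t-s}}\,ds\le C\eta+CJf(t).
\]
Thus $f\le C(\eta+b_\eps+Jf)$. Lemma \ref{lem:gronwall} gives $f\le C(\eta+\delta_\eps)$, which
proves item 1.

For item 2, drop the gradient everywhere: let $D$ be the identity, $H=K_\eps$ and
$\eta=(N\eps^d)^{-1/2}$. Then \eqref{eq:H}, both lemmas and the argument above hold unchanged.
The bias is now
\[
b_\eps(t)=\|K_\eps*u_t-u_t\|_1\le\eps\,\|\nabla u_t\|_1\int_{\R^d}|x|K(x)\,dx
\le\frac{C\eps}{\sqrt t}
\]
by \eqref{eq:bounds}, and so $Jb_\eps\le C\eps$.
\end{proof}

\begin{rem}\label{rem:moment}
\begin{enumerate}
\item The moment of $u_0$ in \eqref{eq:moment} is not listed in Corollary 5.3 of \cite{LOR3}. It is
used there when Lemma 6.2 is applied to the density of $Y_t$, and some condition of this kind is
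necessary.

To see this, take $d=1$, $\Lambda=0$, $Y=Y_0+W$ and $K$ supported in $[-1,1]$. Let $u_0$ be smooth,
even and nonincreasing on $\R_+$, with $\P(|Y_0|>r)=1/\log\log r$ for large $r$. Then $\rho_t$ is
also even and nonincreasing on $\R_+$, so $\rho_t(x)\le1/|x|$. Moreover
$\P(|Y_t|>r)\ge\frac12\P(|Y_0|>r)$. A particle outside $[-N^2,N^2]$ has a neighbour within
distance $2$ with conditional probability at most $4N/(N^2-2)$. Each particle without such a
neighbour contributes $\|K'\|_1/(N\eps)$ to $\|\nabla u^{\eps,N}_t\|_1$. Hence, for large $N$,
\[
\E\|\nabla u^{\eps,N}_t\|_1\ge\frac{\|K'\|_1}{4\eps\log\log(N^2)} .
\]
This tends to infinity even for $\eps=(\log N)^{-1/5}$.
\item The factor $1/\sqrt t$ in item 2 of Theorem \ref{thm:part} is not displayed in Corollary 5.3
of \cite{LOR3}. It is present in Proposition 4.7 there, from which that corollary is deduced.
\end{enumerate}
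\end{rem}

\section{Appendix}

\subsection{A singular Gronwall inequality}

The following standard fact (compare Lemma 7.1.1 of \cite{Henry}) is used only in
Sections \ref{S4} and \ref{S5}.

\begin{lem}\label{lem:gronwall}
Let $f,h\ge0$ be Borel functions on $[0,T]$, with $f$ integrable, and let $c>0$. If
$f\le h+cJf$, then $f\le h+CJh$, where $C$ depends only on $c$ and $T$.
\end{lem}

\begin{proof}
Take $\beta=4\pi c^2$. By \eqref{eq:J}, $\int_0^te^{-\beta s}f\,ds\le2\int_0^te^{-\beta s}h\,ds$.
Hence $\int_0^tf\le2e^{\beta T}\sqrt T\,Jh(t)$. Since $JJf(t)=\pi\int_0^tf$, applying $J$ to the
hypothesis gives $Jf\le CJh$. Insert this in the hypothesis.
\end{proof}

\subsection{Estimates for the transition density}\label{S62}

Gaussian estimates for linear parabolic equations are classical \cite{Friedman}. We use the
following special case of Theorem 1.2, items (i) and (iv), of \cite{MPZ}.

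\medskip
{\it Let $\sigma(t,x)\in\R^{d\times d}$ and $b(t,x)\in\R^d$ be bounded and Borel. Suppose,
uniformly in $t$, that $\sigma\sigma^t\ge cI$ with $c>0$, that $\nabla\sigma$ is bounded and
H\"older continuous in $x$, and that $b$ is Lipschitz in $x$. Then the diffusion with
coefficients $\sigma$ and $b$ has a transition density $p(s,y,t,x)$, of class $C^1$ in $x$. There
are $C,\lambda>0$ such that, for $0\le s<t\le T$ and $x,y\in\R^d$,
\[
p(s,y,t,x)+\sqrt{t-s}\,|\nabla_xp(s,y,t,x)|\le\frac C{(t-s)^{d/2}}
\exp\Big(-\lambda\frac{|x-\theta_{t,s}(y)|^2}{t-s}\Big),
\]
where $\theta$ is the flow of a fixed spatial mollification of $b$.}

\medskip
Take $b=g$ and $\sigma=(\Phi\Phi^t)^{1/2}$. The square root is smooth on positive definite
matrices, so the hypotheses follow from Assumption \ref{ass:2}. This diffusion solves the same
well-posed martingale problem as $Y$, so it has the same transition function. Since
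$|\theta_{t,s}(y)-y|\le\|g\|_\infty(t-s)$, we may replace $\theta_{t,s}(y)$ by $y$ after changing
$C$ and $\lambda$. Integrating in $y$, respectively in $x$, gives the two bounds
\eqref{eq:kernel}. Finally, $p$ is jointly Borel, as a limit of averages of the transition function
over small balls. So is $\nabla_xp$, as a limit of difference quotients.

\end{document}
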